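\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\cc}{\mathcal C}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On the Finiteness of Cantor Attractors for Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

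\begin{abstract}
We prove that the Julia set of a rational map carries only finitely many Cantor attractors of zero area, and that each of them is a union of closures of critical orbits. We also prove that every attractor of zero area in the Julia set contains a critical point. Nothing is assumed about the recurrence of the critical points or the multipliers of the cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to describe a dynamical system is to list the sets on which its typical orbits accumulate. Such a description is most useful when the list is finite and can be read off from a few marked orbits. For smooth interval maps with non-flat critical points, the non-periodic part of the list is of this kind, by the work of Blokh--Lyubich \cite{BL}, Lyubich \cite{Ly91} and van Strien--Vargas \cite{vSV}. In particular these maps have finitely many Cantor attractors, all traced by critical orbits. The wild attractors of \cite{BKNS} are examples.

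For a rational map of the Riemann sphere, the orbits in the Fatou set are understood since Sullivan's work \cite{Su}. The Julia set cannot be neglected, since it may have positive area even for quadratic polynomials, as shown by Buff--Ch\'eritat \cite{BC} and Avila--Lyubich \cite{AL}. In the examples of \cite{AL}, almost every point of the Julia set is attracted by a Cantor set.

The main general result is due to Lyubich \cite{Ly83}, see also \cite{McM}: almost every orbit in the Julia set is either dense in the sphere or converges to the closure of the critical orbits. Building on a theorem of Ma\~n\'e \cite{Ma}, Blokh--Mayer--Oversteegen \cite{BMO} showed that only the recurrent critical points are needed here.

These results locate the attractors but do not count them. The limit set of a critical point $c$ may have infinitely many invariant subsets, and a typical orbit could accumulate on one that lies far from $c$. On the interval one deals with this using expansion away from the critical points. In the complex setting such expansion fails, for instance on the hedgehogs of P\'erez-Marco \cite{PM}. It can be recovered when there are puzzle pieces, see \cite{CDKS}. In another direction, Blokh--Misiurewicz \cite{BM} identified the typical limit sets with critical ones for \emph{graph critical} maps. For these maps each critical point lies in an invariant finite graph, or has a minimal limit set, or is non-recurrent with limit set disjoint from the graph.

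To our knowledge, for general rational maps it has remained open whether the number of Cantor attractors is finite, and even whether an attractor must contain a critical point. Here we answer both questions for attractors of zero area. The proof uses no puzzle and no decomposition of the Julia set into ergodic components.

\subsection{Statement of the main results}

Let $f:\Sph\to\Sph$ be a rational map of degree $d\ge2$, with Julia set $J$ and critical set $\cc_f$. We write $\co_f^+(z)=\{f^n(z)\,;\,n\ge0\}$, and $\omega_f(z)$ for the limit set of this orbit. The part of $\omega_f(z)$ that is accounted for by critical points is the compact set
$$P(z)=\bigcup_{c\in\cc_f\cap\omega_f(z)}\overline{\co_f^+(c)}\ \subset\ \omega_f(z).$$
It takes at most $2^{2d-2}$ values as $z$ varies.

\begin{maintheorem}\label{ThA}
Let $f$ be a rational map of degree $d\ge2$. For Lebesgue almost every $z\in J$, either some iterate of $z$ belongs to $\omega_f(z)$, or every connected component of $\omega_f(z)$ meets $P(z)$.
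\end{maintheorem}

The \emph{basin} of a compact set $A\subset J$ is $\beta_f(A)=\{z\in J\,;\,\omega_f(z)\subset A\}$. Following Milnor \cite{Mi85}, we call $A$ an \emph{attractor} of $f|_J$ if $\beta_f(A)$ has positive area and no smaller compact set has the same basin up to a null set.

\begin{maintheorem}\label{ThB}
Let $f$ be a rational map of degree $d\ge2$ and let $A$ be an attractor of $f|_J$ of zero area. Then $A$ contains a critical point. If $A$ is totally disconnected, then $\omega_f(z)=P(z)$ for almost every $z\in\beta_f(A)$, and $A$ is a union of closures of critical orbits.

In particular, $f|_J$ has at most $2^{2d-2}-1$ totally disconnected attractors of zero area, and at most $2d-2$ pairwise disjoint attractors of zero area.
\end{maintheorem}

\begin{maincorollary}\label{CorC}
Suppose that the closure of the critical orbits meets $J$ in a totally disconnected set of zero area. Then $\omega_f(z)=\Sph$ or $\omega_f(z)=P(z)$ for almost every $z\in J$.
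\end{maincorollary}

We do not prove that the number of \emph{all} attractors is finite. The remaining cases are described at the end of the paper.

\subsection{An outline of the paper}

Section~\ref{SecPre} collects classical facts. Theorem~\ref{ThA} is proved by studying the first return map to an open and closed piece of $\omega_f(z)$ that is disjoint from $P(z)$.

In Section~\ref{SecEntry} we prove the First Entry Lemma: the inverse branch of a single return is univalent on a disc of definite size, however long the return takes. The critical points that the orbit avoids do cut the domain of the branch, but the total loss is bounded by the growth of a hyperbolic metric at those points.

Section~\ref{SecThin} treats compositions of such branches. We show that the domain of a composition can be small only if some initial part of the composition is close to the identity at that scale. Two such maps commute, so a point has at most one immediate past for which the domain is small. The argument is modelled on the Margulis lemma and the thick-thin decomposition of hyperbolic manifolds \cite{Th}.

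In Section~\ref{SecProof} we conclude. The domains do become small along typical orbits, so the return map is injective on them, and a theorem of Sullivan then forces recurrence.

\section{Notation and classical facts}\label{SecPre}

We write $D(z,r)$ for a Euclidean disc, $D_r=D(0,r)$, $\DD=D_1$, $\leb$ for area and $Sg$ for the Schwarzian derivative. The density of the hyperbolic metric of a domain $X$, with curvature $-1$, is $\lambda_X$. Constants denoted by $C$ may change from line to line.

We use freely Koebe's theorems and the bound $|Sg(w)|\le6(1-|w|^2)^{-2}$ for univalent maps of $\DD$, see \cite{Po}. From \cite{Mi06} we use the classification of Fatou components, the finiteness of the set of attracting cycles, the density of repelling cycles in $J$, the flower theorem, and the fact that
\begin{equation}\label{EqCover}
\text{if a disc $B$ meets $J$, then $f^m(B)\supset J$ for all large $m$.}
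\end{equation}
Two points are in the same \emph{grand orbit} if their forward orbits meet. Images and preimages of null sets under $f$ are null, so we may always discard the grand orbit of a null set.

\begin{theorem}[Sullivan \cite{Su}, see also \cite{MS}]
The space of bounded $f$-invariant Beltrami differentials supported on $J$ is finite dimensional.
\end{theorem}

\begin{Lemma}\label{LemRec}
Let $R$ be the first return map of $f$ to an open set $U$. Let $A\subset J\cap U$ be a measurable set on which $R$ is defined and injective, with $R(A)\subset A$. Then almost every point of any measurable set $E\subset A$ returns to $E$. In particular, $R(A)=A$ up to a null set, and $x\in\omega_f(x)$ for almost every $x\in A$.
\end{Lemma}

\begin{proof}
If $x,x'\in A$ lie in the same grand orbit, then $R^a(x)=R^b(x')$ for some $a,b$. By injectivity, one of the two points is an $R$-iterate of the other. Hence the set $E'$ of points of $E$ that never return to $E$ meets each grand orbit at most once. Discard the grand orbits of the periodic and critical points. Then every Beltrami differential on $E'$ extends to an invariant one on $J$, so $\leb(E')=0$ by Sullivan's theorem. For the last statement take $E=A\setminus R(A)$, and $E=A\cap B$ with $B$ in a countable base of the topology.
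\end{proof}

The next lemma is the density argument of \cite{Ly83}.

\begin{Lemma}\label{LemCon}
Let $\Lambda\subset J\cap\CC$ be compact and forward invariant, and let $r>0$. For almost every $z\in\Lambda$ there are only finitely many $n$ such that $f^n$ maps a neighborhood of $z$ univalently onto $D(f^n(z),r)$.
\end{Lemma}

\begin{proof}
We may take $r$ so small that no disc of radius $r$ contains $J$. If $\Lambda$ had interior, then $J=\Sph$ and \eqref{EqCover} would give $\Lambda=\Sph$. So $\Lambda$ is nowhere dense, and there is $r'>0$ such that every disc of radius $r/2$ centered on $\Lambda$ contains a disc of radius $r'$ disjoint from $\Lambda$. Suppose that $z$ has infinitely many times $n$ as in the statement. The pullbacks of $D(f^n(z),r/2)$ have bounded distortion, and they shrink to $z$ by \eqref{EqCover}. Hence $z$ is not a density point of $\Lambda$.
\end{proof}

\section{Punctured spheres and the first entry lemma}\label{SecEntry}

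Fix a cycle $F$ of period at least $3$, and a coordinate in which $\infty\in F$.

\begin{Lemma}[First Entry]\label{LemEntry}
For every $\delta>0$ there is $\rho_0\in(0,\delta]$ with the following property. Let $y_0,\dots,y_m\in\CC$ satisfy $f(y_k)=y_{k-1}$, and put $D=D(y_0,\delta)$. Suppose that
\begin{enumerate}
\item $D\cap F=\emptyset$, and $y_k\notin D$ for $0<k<m$;
\item $|y_k-c|\ge\delta$ for every $k$ and every critical point $c$ whose forward orbit meets $D$.
\end{enumerate}
Then the branch of $f^{-m}$ that sends $y_0$ to $y_m$ is defined and univalent on $D(y_0,\rho_0)$.
\end{Lemma}

\begin{proof}
All constants in this proof depend only on $f$, $F$ and $\delta$. Let $\cc'$ be the set of critical points whose orbits meet $D$. It is disjoint from $F$. Put
$$X_k=\Sph\setminus\big(F\cup\{y_j\,;\,k<j\le m\}\big),\qquad 0\le k\le m.$$
By the first hypothesis, $f^{-k}(D)\subset X_k$ for $k\ge1$. In particular $y_k\in X_k$, and $X_{k-1}=X_k\setminus\{y_k\}$. For $c\in\cc'$, let $t_k(c)$ be the hyperbolic distance from $c$ to $y_k$ in $X_k$.

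\begin{claim}
$\sum_{k=1}^m e^{-2t_k(c)}\le C$ for every $c\in\cc'$.
\end{claim}

\begin{proof}[Proof of the claim]
Take a universal covering $\DD\to X_k$ sending $0$ to $y_k$. The point $c$ has a lift $\tilde c$ with $|\tilde c|=\tanh(t_k(c)/2)$. Write $|\tilde c|=e^{-G}$, so that $G\ge2e^{-t_k(c)}$. The preimage of $X_{k-1}$ lies in $\DD\setminus\{0\}$, and therefore
$$\frac{\lambda_{X_{k-1}}(c)}{\lambda_{X_k}(c)}\ge\frac{\lambda_{\DD\setminus\{0\}}(\tilde c)}{\lambda_\DD(\tilde c)}=\frac{\sinh G}{G}\ge1+\frac23e^{-2t_k(c)}.$$
The product of the left sides is $\lambda_{X_0}(c)/\lambda_{\Sph\setminus F}(c)$. This is bounded, because $X_0$ contains a disc of definite size about $c$.
\end{proof}

We now build simply connected domains $V_k\ni y_k$, with $V_0=D$, such that $f$ maps $V_k$ univalently into $V_{k-1}$. Let $\psi:\DD\to V_{k-1}$ be a Riemann map with $\psi(0)=y_{k-1}$. The point $y_k$ is not critical, by the second hypothesis. The germ $h=f^{-1}\circ\psi$ with $h(0)=y_k$ continues along each radius until it runs into a critical point, which must belong to $\cc'$. So $h$ is univalent on $\DD$ minus at most $2d-2$ radial slits. Let $V_k$ be its image. Let $s_k$ be the distance from $0$ to the nearest slit, with $s_k=1$ if there is none.

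Suppose that $s_k<1$. Let $\zeta$ be the tip of a nearest slit, and let $c\in\cc'$ be the radial limit of $h$ at $\zeta$. Since $\psi$ omits $F$, it is uniformly Lipschitz from the hyperbolic to the spherical metric. Hence there is a constant $\varepsilon>0$ with the following property. If $B$ is the hyperbolic disc of radius $2\varepsilon$ about $\zeta$, then the component $\widehat B$ of $f^{-1}(\psi(B))$ containing $c$ lies in $D(c,\delta)$, and $f:\widehat B\to\psi(B)$ is a proper map of discs branched only at $c$.

As $y_k\notin\widehat B$, we have $0\notin B$, that is, $s_k\ge\tanh\varepsilon$. Let $\zeta'\in[0,\zeta]$ be at hyperbolic distance $\varepsilon$ from $\zeta$. The distance from $h(\zeta')$ to $c$ in $\widehat B$ is bounded. Also $s_k-|\zeta'|\ge\varepsilon(1-s_k)/2$, so the distance from $0$ to $\zeta'$ in $D_{s_k}$ is at most $C-\log(1-s_k)$. Both $h(D_{s_k})$ and $\widehat B$ lie in $f^{-k}(D)\subset X_k$. Thus $t_k(c)\le C-\log(1-s_k)$, and the claim gives
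$$\sum_{k=1}^m(1-s_k)^2\le C.$$

The disc with one radial slit at distance $s$ from $0$ has conformal radius $4s/(1+s)^2$ at $0$. The conformal radius of the disc with several radial slits is at least the product of these numbers, by the maximum principle applied to Green's functions. So the domain of $h$ has conformal radius at least $\exp(-C(1-s_k)^2)$. Multiplying over $k$, we see that $f^m(V_m)$ has conformal radius at least $\delta/C$ at $y_0$. Koebe's one-quarter theorem finishes the proof.
\end{proof}

\section{Chains of inverse branches and returns close to the identity}\label{SecThin}

Throughout this section, $U\subset\CC$ is a bounded open set, $R$ is the first return map of $f$ to $U$, and $\tau$ is the return time. We also fix constants $\rho>0$ and $L\ge1$.

\begin{definition}[Steps and chains]
Let $y,y'\in J$ with $D(y,\rho)\subset U$. A \emph{step} from $y$ to $y'$ is a univalent map $\varphi:D(y,2\rho)\to\CC$ with $\varphi(y)=y'$ such that, on $D(y,\rho)$, the map $\varphi$ takes values in $U$, $|\varphi'|\le L$, $R\circ\varphi=\id$ and $\tau\circ\varphi$ is constant. A \emph{chain} is a sequence of points $y_0,\dots,y_n$ together with steps $\varphi_k$ from $y_{k-1}$ to $y_k$.
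\end{definition}

Given a chain, let $\tau_k$ be the constant value of $\tau\circ\varphi_k$. Put $\Omega_0=D(y_0,\rho)$ and $g_0=\id$. Inductively, define $g_k=\varphi_k\circ g_{k-1}$ on $\Omega_{k-1}$, and let $\Omega_k$ be the component containing $y_0$ of
$$\{x\in\Omega_{k-1}\,;\,|g_k(x)-y_k|<\rho\}.$$
Each $g_k$ is a univalent inverse branch of an iterate of $f$, and $R\circ g_k=g_{k-1}$. Each $\Omega_k$ is simply connected, by the maximum principle. We write
$$r_k=\dist(y_0,\partial\Omega_k),\qquad\Omega=\Omega_n,\qquad\sigma(x)=\dist(x,\partial\Omega),$$
and call $r_n$ the \emph{radius} of the chain. Schwarz's lemma applied to $g_k:D(y_0,r_k)\to D(y_k,\rho)$ gives
\begin{equation}\label{EqRadius}
r_{k+1}\ge r_k/L.
\end{equation}
Since $R^j$ inverts $g_j$, for $j<k$ and $w,w'\in\Omega$ we have
\begin{equation}\label{EqOverlap}
g_k(w)=g_j(w')\ \Longrightarrow\ w'=g_{k-j}(w)\text{, and }g_k=g_j\circ g_{k-j}\text{ near }w.
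\end{equation}

\begin{definition}[Thin points]
A point $x\in\Omega$ is \emph{$\eta$-thin} if $|g_q-\id|\le\eta\,\sigma(x)$ on $D(x,\sigma(x)/2)$ for some $1\le q\le n$. Otherwise it is \emph{$\eta$-thick}.
\end{definition}

\begin{Proposition}\label{PropThin}
For every $\eta>0$ there is $r>0$ such that $y_0$ is $\eta$-thin for every chain of radius at most $r$.
\end{Proposition}

We shall show that the maps $g_k$ are almost M\"obius near a thick point, and that from a thick point one can reach $\partial\Omega$ through thick points. Along such a path no $g_k$ moves far from $y_k$, which contradicts the definition of $\Omega$. We fix $\eta\in(0,1/100]$ and say simply thin and thick.

\begin{Lemma}\label{LemDisj}
There is $\kappa>0$ with the following property. Suppose that $x$ is thick and that $D(x,\sigma(x))$ contains no attracting periodic point. Then there is a measurable set $\Delta^*\subset D(x,\sigma(x)/10)$, with $\leb(\Delta^*)\ge\kappa\,\sigma(x)^2$, such that $g_0(\Delta^*),\dots,g_n(\Delta^*)$ are pairwise disjoint.
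\end{Lemma}

\begin{proof}
Rescale so that $D(x,\sigma(x))=\DD$. Call $q\ge1$ a \emph{return} if $g_q(D_{1/10})$ meets $D_{1/10}$. For a return, $|g_q'(0)|$ is bounded by an absolute constant. Otherwise $g_q(\DD)\supset\overline\DD$ by Koebe's theorems, and the iterate $g_q^{-1}$ of $f$ would have an attracting fixed point in $\DD$.

Call a return \emph{large} if $|g_q'(0)|\ge1/100$. The corresponding maps lie in a fixed compact family of univalent maps of $\DD$. If two of them, with $j<k$, were close enough, then $g_j^{-1}\circ g_k$ would be $\eta$-close to the identity on $D_{1/2}$. By \eqref{EqOverlap} this map is $g_{k-j}$, so $x$ would be thin. Hence the number of large returns is bounded in terms of $\eta$. None of these maps is $\eta$-close to the identity on $D_{1/2}$. By compactness there is a disc $\Delta\subset D_{1/10}$, with radius bounded below in terms of $\eta$, that is disjoint from its images under all large returns.

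Put $\ell_q=\sup_\Delta|g_q'|$. By Koebe's theorem, $|g_q'|\ge\ell_q/3$ on $\Delta$, and $\ell_q\le1/10$ whenever $q\ge1$ and $g_q(\Delta)$ meets $\Delta$. Rescale again so that $\Delta=\DD$, and let
$$\cR=\{q\ge1\,;\,g_q(\Delta)\subset\Delta\}.$$
This set contains every $q\ge1$ such that $g_q(D_{1/2})$ meets $D_{1/2}$.

\begin{claim}
$\sum_{q\in\cR}\ell_q^2\le e^{72}$.
\end{claim}

\begin{proof}[Proof of the claim]
Call $q\in\cR$ \emph{decomposable} if $q=i+j$ with $i,j\in\cR$ and $g_q=g_j\circ g_i$ on $\Delta$. In that case $\ell_q\le\ell_i\ell_j$. If $j<q$ belong to $\cR$ and $g_j(D_{1/2})$ meets $g_q(D_{1/2})$, then $q$ is decomposable by \eqref{EqOverlap}. So the sets $g_p(D_{1/2})\subset\Delta$ with $p$ indecomposable are pairwise disjoint, and comparing areas gives $\sum_p\ell_p^2\le36$.

Every $q\in\cR$ is a sum $p_1+\dots+p_m$ of indecomposable elements with $\ell_q\le\ell_{p_1}\cdots\ell_{p_m}$. Different values of $q$ give different multisets $\{p_1,\dots,p_m\}$, since $q$ is the sum. Therefore
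$$\sum_{q\in\cR}\ell_q^2\le\prod_p(1-\ell_p^2)^{-1}\le e^{72}.\qedhere$$
\end{proof}

For small $s$, a square grid of side $s$ has at least $1/(4s^2)$ squares $Q$ inside $D_{1/2}$. For $q\in\cR$, the map $g_q$ is $1/10$-Lipschitz on $\Delta$, so only boundedly many of these squares meet their own image under $g_q$. By the claim,
$$\sum_Q\sum_{q\ge1}\leb\big(Q\cap g_q(Q)\big)\le Cs^2$$
with $C$ absolute. Hence some square $Q$ has $\sum_{q\ge1}\leb(Q\cap g_q(Q))\le4Cs^4$. Fix $s$ so that this is at most $s^2/2$, and put $\Delta^*=Q\setminus\bigcup_{q\ge1}g_q(Q)$. Its images are pairwise disjoint by \eqref{EqOverlap}.
\end{proof}

\begin{Lemma}\label{LemSchw}
For every $\varepsilon>0$ there is $\alpha>0$ with the following property. If $x$ is thick and
$$|g_k(x)-y_k|+\sigma(x)|g_k'(x)|\le\alpha\quad\text{for }0\le k\le n,$$
then $\sigma(x)^2|Sg_k|\le\varepsilon$ on $D(x,\sigma(x)/2)$ for $0\le k\le n$.
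\end{Lemma}

\begin{proof}
Consider a sequence of chains and thick points for which $\alpha\to0$. The sequence is indexed by $i$, which we mostly omit, and we pass to subsequences freely. Lemma~\ref{LemDisj} applies, since the attracting cycles are at positive distance from $J$. The sets $Y_k=g_k(\Delta^*)$ are disjoint subsets of $U$, and $R$ maps $Y_{k+1}$ bijectively onto $Y_k$. Their diameters and their distances to $J$ tend to zero, uniformly in $k$.

Let $\cl\subset J$ be a completely invariant set of maximal measure among those carrying an invariant line field. It may be empty. Let $\xi$ be such a line field, seen as a Beltrami differential with $|\xi|=1$ on $\cl$ and $\xi=0$ elsewhere. Every invariant Beltrami differential supported on $J$ vanishes almost everywhere outside $\cl$.

\begin{claim}
If $0\le a\le b\le n$ and $\leb\big(\cl\cap\bigcup_{a\le k\le b}Y_k\big)\to0$, then $\int_{\Delta^*}|Sg_b-Sg_a|\to0$.
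\end{claim}

\begin{proof}[Proof of the claim]
Choose a Beltrami differential $\nu$ on $\Delta^*$ with $|\nu|=1$ and $(Sg_b-Sg_a)\,\nu\ge0$. Let $\mu_i$ be equal to $(g_k)_*\nu$ on $Y_k$ for $a<k\le b$, and to zero elsewhere. Put $\chi_i=|\mu_i|$, and let $\mu$ and $\chi$ be weak$^*$ limits of $\mu_i$ and $\chi_i$ in $L^\infty(U)$. Then $|\mu|\le\chi\le1$. The function $\chi$ vanishes outside $J\setminus\cl$ and outside the domain of $R$.

Write $R_*\chi(y)=\sum_{R(w)=y}\chi(w)$. Define $R_*\mu$ in the same way, transporting each term as a Beltrami differential. Let $R_*^N$ denote the same sums restricted to $\tau(w)\le N$. The operators $R_*^N$ are weak$^*$ continuous, since only finitely many iterates of $f$ are involved. Outside $Y_a\cup Y_b$, whose area tends to zero, we have
\begin{equation}\label{EqTower}
R_*\chi_i=\chi_i\quad\text{and}\quad R_*\mu_i=\mu_i,
\end{equation}
and $R_*\chi_i\le1$ everywhere. Hence $R_*^N\chi\le\chi$ for all $N$, and so $R_*\chi\le\chi$. From now on we work up to null sets.

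Let $A=\{\chi>0\}$. On $A$ we have $\chi\circ R\ge\chi$, so $R(A)\subset A$ and $\chi_\infty=\lim_j\chi\circ R^j$ exists. Put $A'=\{w\in A\,;\,\chi(w)>\chi_\infty(w)/2\}$. This set is forward invariant under $R$, and every orbit in $A$ enters it. The map $R$ is injective on $A'$, since two preimages of $y$ in $A'$ would give $\chi(y)>\chi_\infty(y)$. By Lemma~\ref{LemRec}, $R(A')=A'$. The same lemma, applied to the sets $A'\cap\{\chi\le u<\chi\circ R\}$ with $u$ rational, gives $\chi\circ R=\chi$ on $A'$. As $R_*\chi\le\chi$, a point of $A'$ then has no preimage in $A\setminus A'$. Thus $A=A'$, the map $R:A\to A$ is a bijection, and $R_*\chi=\chi$.

The total area of the sets $Y_k$ with $a\le k<b$ and $\tau_{k+1}>N$ is $\int(R_*-R_*^N)\chi_i$. It converges to
$$\theta_N=\int(\chi-R_*^N\chi),$$
and $\theta_N\to0$ as $N\to\infty$ because $R_*\chi=\chi$. Together with \eqref{EqTower}, this gives $R_*\mu=\mu$. So $\mu$ is invariant under the bijection $R|_A$. Since $A$ meets each grand orbit in at most one orbit of this bijection, $\mu$ extends from $A$ to an $f$-invariant differential on $J$. As $A$ is disjoint from $\cl$, we conclude that $\mu=0$.

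By the chain rule for the Schwarzian derivative,
$$\int_{\Delta^*}(Sg_b-Sg_a)\,\nu=\sum_{a\le k<b}\int_{Y_k}S\varphi_{k+1}\cdot(g_k)_*\nu.$$
We have $|S\varphi_{k+1}|\le C$ on $Y_k\subset D(y_k,\rho)$. So the terms with $\tau_{k+1}>N$ contribute at most $C\theta_N+o(1)$. For each $j\le N$, the terms with $\tau_{k+1}=j$ add up to $-\int_{W_j}Sf^j\cdot\mu_i$, where $W_j$ is the union of the sets $\varphi(D(y,\rho))$ over all steps with return time $j$. On $W_j$ the function $Sf^j=-(S\varphi\circ f^j)\,((f^j)')^2$ is bounded. Hence this integral tends to zero. Letting $N\to\infty$ proves the claim.
\end{proof}

The sets $B_k=g_k(D(x,\sigma(x)/2))$ have bounded shape, and their diameters tend to zero uniformly. Call $k$ \emph{flat} if $\xi$ is within $\gamma$ of a constant of modulus one on all but a proportion $\gamma$ of $B_k$. By the theorems of Lebesgue and Egorov, if $\gamma=\gamma_i$ tends to zero slowly enough, then
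\begin{equation}\label{EqFlat}
\leb\Big(\cl\cap\bigcup_{k\text{ not flat}}Y_k\Big)\to0.
\end{equation}

Let $a\le b$ be flat. The map $g_b\circ g_a^{-1}$ preserves $\xi$. So the argument of $g_b'/g_a'$ is almost constant modulo $\pi$ on almost all of $D(x,\sigma(x)/2)$. Rescale $D(x,\sigma(x))$ to $\DD$ and divide these functions by their values at the center. They then form a normal family, and every limit is constant. Consequently $\int_{\Delta^*}|Sg_b-Sg_a|\to0$.

Now take any $k=k_i$, and cut $[0,k]$ at its first and last flat indices, if there are any. The middle part has just been dealt with. The claim applies to the other parts, by \eqref{EqFlat}. Thus $\int_{\Delta^*}|Sg_k|\to0$. After rescaling, the functions $\sigma(x)^2Sg_k$ form a normal family on $\DD$, and $\Delta^*$ is a subset of $D_{1/10}$ of area at least $\kappa$. So every limit of these functions vanishes identically, which proves the lemma.
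\end{proof}

Given $t>0$, call $x'$ a \emph{successor} of $x$ if $\sigma(x')=t\sigma(x)$ and the two points lie in a connected subset of
$$\{w\in\Omega\,;\,\sigma(w)\ge t\sigma(x)\text{ and }|w-x|\le3\sigma(x)\}.$$
Such points are joined by a bounded number of overlapping discs of radius $t\sigma(x)/2$ whose doubles lie in $\Omega$. So Koebe's estimates and normality pass from one to the other, with constants depending only on $t$.

\begin{Lemma}\label{LemDesc}
There are an absolute constant $t\in(0,10^{-3}]$ and a constant $\varepsilon>0$ with the following property. If $x$ is thick and $\sigma(x)^2|Sg_k|\le\varepsilon$ on $D(x,\sigma(x)/2)$ for all $k$, then $x$ has a thick successor.
\end{Lemma}

\begin{proof}
Rescale so that $D(x,\sigma(x))=\DD$. Let $G$ be the component containing $0$ of the open set $\{w\in\Omega\cap D_3\,;\,\sigma(w)>t\}$. The complement of this open set in $\Sph$ is connected, so $G$ is simply connected and $\partial G$ is connected. Moreover $G\supset D_{1-t}$, and $\partial G$ has a point of modulus $1-t$. Hence $\partial G\cap D_3$ contains a continuum $\Gamma$ of diameter at least $1$. All points of $\Gamma$ are successors of $x$.

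Suppose that all points of $\Gamma$ are thin, for a sequence of examples with $\varepsilon\to0$. Choose $w_0,\dots,w_N\in\Gamma$ with $|w_{j+1}-w_j|\le t/10$ and $|w_N-w_0|\ge1$, where $N$ is bounded in terms of $t$. For each $j$ choose $q_j\ge1$ with $|g_{q_j}-\id|\le\eta t$ on $D(w_j,t/2)$. Along a subsequence, $N$ is constant, the points $w_j$ converge, and each $g_{q_j}$ converges to a univalent map $M_j$ on a connected domain containing $\DD$ and the discs of radius $t$ about the limit points. We keep the names $w_j$ for these points. Each $M_j$ has zero Schwarzian derivative on $D_{1/2}$, so it is a M\"obius map. Since $0$ is thick,
\begin{equation}\label{EqThick}
\sup_{D_{1/2}}|M_j-\id|\ge\eta\quad\text{for every }j.
\end{equation}

On $D(w_j,t/4)$, the inverses of $g_{q_j}$ and $g_{q_{j+1}}$ are iterates of $R$ that are $\eta t$-close to the identity. They commute near $w_j$, and therefore $M_j$ and $M_{j+1}$ commute. These maps are not the identity, and they are too close to it near $w_j$ to be involutions. So all the $M_j$ have the same fixed points.

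Write $M_j(w)=(a_1w+a_2)/(a_3w+a_4)$ with $a_1a_4-a_2a_3=1$, and put
$$Q_j(w)=(M_j(w)-w)(a_3w+a_4)=a_2+(a_1-a_4)w-a_3w^2.$$
Since $|a_3w+a_4|=|M_j'(w)|^{-1/2}$, we have $|Q_j(w_j)|\le2\eta t$. The polynomials $Q_j$ are proportional to each other. Let $Q_l$ be the smallest of them. Then $|Q_l(w_j)|\le2\eta t$ for every $j$. Three of the points $w_j\in\overline{D_3}$ are at mutual distance at least $1/3$. By interpolation, the coefficients of $Q_l$ are at most $C\eta t$ in modulus, with $C$ absolute. Since $(a_1+a_4)^2=4+(a_1-a_4)^2+4a_2a_3$, the matrix of $M_l$ is within $C\eta t$ of $\pm I$. So $|M_l-\id|\le C\eta t$ on $\DD$. For a small enough absolute constant $t$, this contradicts \eqref{EqThick}.
\end{proof}

From now on $t$ has this value.

\begin{Lemma}\label{LemDrift}
There are $\varepsilon,C_0>0$ with the following property. Let $x_0,\dots,x_m\in\Omega$, where each $x_{j+1}$ is a successor of $x_j$. Let $g:\Omega\to\CC$ be univalent, with $\sigma(x_j)^2|Sg|\le\varepsilon$ on $D(x_j,\sigma(x_j)/2)$ for $j<m$. Then
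$$|g(x_m)-g(x_0)|\le C_0\max_{j\le m}\sigma(x_j)|g'(x_j)|.$$
\end{Lemma}

\begin{proof}
Put $h_j=\sigma(x_j)|g'(x_j)|$ and $u_j=\sigma(x_j)|g''(x_j)/2g'(x_j)|$. By Koebe's theorem, $|g(x_{j+1})-g(x_j)|\le Ch_j$. So it is enough to bound $\sum h_j$.

Suppose first that $g$ is a M\"obius map with pole $p\notin D(x_j,\sigma(x_j))$. Then
$$u_j=\frac{\sigma(x_j)}{|x_j-p|},\qquad\frac{h_{j+1}}{h_j}=t\,\frac{|x_j-p|^2}{|x_{j+1}-p|^2},$$
with the obvious meaning if $p=\infty$. If $u_j\le1/10$, then $|x_{j+1}-p|\ge\frac7{10}|x_j-p|$, so $u_{j+1}\le t$ and $h_{j+1}\le3th_j$. If $u_{j+1}\ge1/10$, then $|x_{j+1}-p|\le10t\sigma(x_j)$, so $h_{j+1}\ge h_j/(100t)\ge10h_j$.

By normality, for small $\varepsilon$ and any $g$ as in the statement we get
$$u_j\le\tfrac1{10}\ \Longrightarrow\ u_{j+1}\le\tfrac1{10}\text{ and }h_{j+1}\le\tfrac12h_j,\qquad\qquad u_{j+1}>\tfrac1{10}\ \Longrightarrow\ h_{j+1}\ge2h_j.$$
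So the indices with $u_j>1/10$ form an initial segment, along which $h_j$ at least doubles at each step. Along the remaining indices it at least halves. Hence $\sum h_j\le4\max h_j$.
\end{proof}

\begin{Lemma}\label{LemSmall}
For every $\alpha>0$ there is $r>0$ with the following property. If $r_n\le r$ and $y_0$ is thick, then $\sigma(x)|g_k'(x)|\le\alpha$ for all $k$ and all $x\in\Omega$ with $|x-y_0|\le4r_n$.
\end{Lemma}

\begin{proof}
Suppose that this fails for a sequence of chains with $r_n\to0$. By Koebe's one-quarter theorem, after passing to a subsequence, the sets $g_k(D(x,\sigma(x)))\subset U$ contain a fixed disc $B$, and $y_0\to p\in J$. The iterate $f^m=g_k^{-1}$ maps $B$ into $D(y_0,9r_n)$. Hence $m\to\infty$, and $B$ lies in the Fatou set by \eqref{EqCover}. As $f^m\to p$ on $B$, the classification of Fatou components shows that $p$ is a parabolic periodic point and that $B$ is in the basin of its cycle.

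Let $b$ be the center of $B$. By the flower theorem, the orbit of $b$ approaches the cycle along attracting directions, so $|f^m(b)-p|\le C\dist(f^m(b),J)$. Since $y_0\in J$, this gives $|y_0-p|\le Cr_n$.

Choose $l\ge1$ with $f^l(p)=p$ and $(f^l)'(p)=1$, and let $h$ be the local inverse of $f^l$ at $p$. The point $f^{m-l}(b)=h(f^m(b))$ is close to $p$, so it belongs to $U$. It is therefore equal to $g_q(f^m(b))$ for some $1\le q\le l$ such that $g_q$ is a branch of $f^{-l}$. By \eqref{EqRadius}, $g_q$ is defined on $D(y_0,\rho/L^l)$. So $g_q=h$ on a fixed neighborhood of $p$. Then $|g_q-\id|\le Cr_n^2$ on $D(y_0,r_n/2)$, and $y_0$ is thin, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropThin}]
Take $\varepsilon$ small enough for Lemmas~\ref{LemDesc} and~\ref{LemDrift}. Take $\alpha<\rho$ from Lemma~\ref{LemSchw}. Take $r<\rho/4$ from Lemma~\ref{LemSmall}, applied with $\alpha/(C_0+1)$. Suppose that $r_n\le r$ and that $x_0=y_0$ is thick.

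We construct thick points $x_0,x_1,\dots$, each a successor of the previous one. Suppose that $x_0,\dots,x_m$ have been found and that the conclusion of Lemma~\ref{LemSchw} holds at $x_j$ for $j<m$. We have $\sigma(x_j)=t^jr_n$ and $|x_j-y_0|\le4r_n$ for $j\le m$. By Lemmas~\ref{LemDrift} and~\ref{LemSmall},
\begin{equation}\label{EqStay}
|g_k(x_m)-y_k|+\sigma(x_m)|g_k'(x_m)|\le\alpha\quad\text{for }0\le k\le n.
\end{equation}
So Lemma~\ref{LemSchw} applies at $x_m$, and Lemma~\ref{LemDesc} provides $x_{m+1}$.

The points $x_m$ converge to a point $x_\infty\in\partial\Omega\cap\Omega_0$. Let $k\ge1$ be the least index with $x_\infty\notin\Omega_k$. Then $x_\infty\in\Omega_{k-1}\cap\partial\Omega_k$, so $|g_k(x_\infty)-y_k|=\rho$. This contradicts \eqref{EqStay}.
\end{proof}

\begin{Corollary}[Uniqueness of the past]\label{CorPast}
There is $r>0$ such that any two chains $y_0,y_1,\dots$ and $y_0,y_1',\dots$ of radius at most $r$, starting at the same point, have $y_1=y_1'$.
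\end{Corollary}

\begin{proof}
Take $r<\rho$ from Proposition~\ref{PropThin} with $\eta=1/(100L)$, and put $s=r/L$. Truncate each chain at the first $k$ with $r_k\le r$. By \eqref{EqRadius}, the truncated chains have radii in $[s,r]$. Denote their compositions by $g_k$ and $\tilde g_k$. By the proposition, there are $q,\tilde q\ge1$ such that $g_q$ and $\tilde g_{\tilde q}$ are $s/100$-close to the identity on $D(y_0,s/2)$. We may assume that $q\le\tilde q$.

By Rouch\'e's theorem, the images of $D(y_0,s/2)$ under both maps contain $D(y_0,s/4)$. So on $D(y_0,s/4)$ the maps $R^q$ and $R^{\tilde q}$ are injective and $s/100$-close to the identity. Hence $R^{\tilde q-q}=R^{\tilde q}\circ g_q$ is $s/50$-close to the identity on $D(y_0,s/5)$. Therefore
$$\tilde g_q(y_0)=R^{\tilde q-q}\big(\tilde g_{\tilde q}(y_0)\big)\in D(y_0,s/4).$$
The map $R^q$ sends both $\tilde g_q(y_0)$ and $g_q(y_0)$ to $y_0$, so these points coincide. Applying $R^{q-1}$ gives $y_1'=y_1$.
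\end{proof}

\section{Proof of the finiteness of the number of Cantor attractors}\label{SecProof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $z\in J$ be a point for which both alternatives fail. Then $\omega_f(z)\ne J$, so some cycle $F$ of period at least $3$ is not contained in $\omega_f(z)$. By invariance, $F$ is disjoint from $\omega_f(z)$.

Some component of $\omega_f(z)$ is disjoint from the compact set $P(z)$. This component is contained in a relatively open and closed subset of $\omega_f(z)$ that is disjoint from $P(z)$. So there is a finite union $U$ of discs from a fixed countable base such that
$$U\cap\omega_f(z)\ne\emptyset,\qquad\partial U\cap\omega_f(z)=\emptyset,\qquad\overline U\cap(P(z)\cup F)=\emptyset.$$
In particular, no critical point whose forward orbit meets $U$ belongs to $\omega_f(z)$.

Take a coordinate with $\infty\in F$, so that $U$ is bounded. For rational $\delta>0$, let $\Lambda$ be the compact set of points of $J$ whose forward orbits stay in $\overline{D_{1/\delta}}$, at distance at least $\delta$ from $\partial U$ and from every critical point whose forward orbit meets $U$. Let $Z$ be the set of points of $\Lambda\cap U$ that return to $U$ infinitely often. For some $\delta$, an iterate of $z$ belongs to $Z$. There are only countably many choices of $F$, $U$ and $\delta$. So it is enough to fix them and prove the following.

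\begin{claim}
Almost every $x\in Z$ has an iterate in $\omega_f(x)$.
\end{claim}

Let $R$ be the first return map to $U$. Take $x\in Z$ and put $y=R(x)$. Then $D(y,\delta)\subset U$, and the orbit segment from $x$ to $y$ satisfies the hypotheses of Lemma~\ref{LemEntry}. So the branches of $f^{-k}$ along this segment, for $1\le k\le\tau(x)$, are univalent on $D(y,\rho_0)$. They omit $F$ and send $y$ into $\overline{D_{1/\delta}}$. By Koebe's theorems, their derivatives on $D(y,\rho_0/2)$ are bounded by a constant $L\ge1$ that does not depend on $x$.

Put $\rho=\min\{\rho_0/2,\delta/L\}$. The images of $D(y,\rho)$ under these branches do not meet $\partial U$. They lie outside $U$ for $k<\tau(x)$, and inside $U$ for $k=\tau(x)$. Hence the last branch is a step from $R(x)$ to $x$ in the sense of Section~\ref{SecThin}.

For $x\in Z$, the points $R^n(x),R^{n-1}(x),\dots,x$ thus form a chain. Let $r_n(x)$ be its radius. By Lemma~\ref{LemCon}, $r_n(x)\to0$ for almost every $x\in Z$. Take $r$ from Corollary~\ref{CorPast}, and define
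$$Z_N=\{x\in Z\,;\,r_n(x)\le r\text{ for all }n\ge N\},\qquad A_N=\bigcup_{n\ge N}R^n(Z_N).$$
The sets $Z_N$ cover almost all of $Z$, and $R(A_N)\subset A_N$. Suppose that $w,w'\in A_N$ and $R(w)=R(w')$. Then there are chains $R(w),w,\dots$ and $R(w),w',\dots$ of radius at most $r$, so $w=w'$ by Corollary~\ref{CorPast}. Hence $R$ is injective on $A_N$. By Lemma~\ref{LemRec}, almost every point of $A_N$ belongs to its own limit set. Therefore $R^N(x)\in\omega_f(x)$ for almost every $x\in Z_N$. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Since $\leb(A)=0$, almost no point has an iterate in $A$. So the second alternative of Theorem~\ref{ThA} holds for almost every $z\in\beta_f(A)$. In particular $P(z)\ne\emptyset$, and $A$ contains a critical point.

If $A$ is totally disconnected, the components of $\omega_f(z)$ are points, and so $\omega_f(z)=P(z)$. Let $A'\subset A$ be the union of the finitely many sets $P(z)$ with $z\in\beta_f(A)$. It is compact, and $\beta_f(A')=\beta_f(A)$ up to a null set. Hence $A=A'$. The two bounds follow from $\#\cc_f\le2d-2$.
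\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorC}]
Let $K$ be the closure of the critical orbits. If $\omega_f(z)$ contains a point outside $K$, then a fixed disc about that point pulls back univalently along the orbit of $z$ at infinitely many times. If $\omega_f(z)\ne\Sph$, the orbit eventually avoids a disc from a countable base, which we may place about $\infty$. So, by Lemma~\ref{LemCon}, almost every $z\in J$ has $\omega_f(z)=\Sph$ or $\omega_f(z)\subset K\cap J$. In the second case, Theorem~\ref{ThA} gives $\omega_f(z)=P(z)$ almost everywhere, as in the previous proof.
\end{proof}

\subsubsection*{Further comments}
Two cases separate Theorem~\ref{ThB} from the finiteness of all attractors of $f|_J$, and we leave both open.

The first is that of limit sets with non-trivial components. Theorem~\ref{ThA} shows that such a component meets $P(z)$, but not that it is contained in $P(z)$. Our proof needs an open set whose boundary is avoided by the orbit, and it gives nothing when orbits can cross that boundary in very small steps.

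The second is that of attractors of positive area, where the first alternative of Theorem~\ref{ThA} may hold on a set of positive measure. The proof shows that, if the second alternative fails on a set of positive measure, then some first return map of $f$ is a bijection of a subset of $J$ of positive area. We do not know whether this can happen.

\end{document}
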